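\documentclass[11pt,a4paper,twoside,leqno]{amsart}
\usepackage[centering,totalwidth=400pt,totalheight=600pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[arrow,matrix,tips]{xy}
\SelectTips{cm}{10}
\usepackage{hyperref}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\thg}{{\mathord{\text{--}}}}
\newcommand{\cd}[2][]{\vcenter{\hbox{\xymatrix#1{#2}}}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\VCat}{\V\text-\cat{Cat}}
\newcommand{\VCAT}{\V\text-\cat{CAT}}
\newcommand{\BIFUN}{\cat{BIFUN}}
\newcommand{\fun}{\mathbin{\square}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
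\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}

\begin{document}
\title{Commuting squares and commuting tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Garner and L\'opez Franco that the commuting tensor product of categories enriched over a complete, $\ast$-biclosed normal duoidal category is, when it exists, part of a biclosed monoidal $2$-category structure. The proof rests on the pasting of commuting squares, and needs no auxiliary monoidal structure and no multicategory.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this article is the \emph{commuting tensor product} of enriched categories, whose basic properties we aim to establish as economically as possible. For ordinary categories the matter is elementary. A bifunctor $T \colon \A, \B \to \C$ consists of functors $T(a,\thg)$ and $T(\thg,b)$ which agree on objects and make each square
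\begin{equation}\label{eq:square}
\cd[@C+1em]{
T(a,b) \ar[r]^-{T(f,b)} \ar[d]_{T(a,g)} & T(a',b) \ar[d]^{T(a',g)} \\
T(a,b') \ar[r]_-{T(f,b')} & T(a',b')
}
\end{equation}
commute. Since commuting squares can be pasted, natural transformations compose. Bifunctors are then the same as functors $\A \to [\B,\C]$, and the product $\A \times \B$ which classifies them is associative by the rule $((a,b),c) \mapsto (a,(b,c))$.

Eilenberg and Kelly~\cite{EK} extended these facts to categories enriched over a symmetric monoidal base. Garner and L\'opez Franco~\cite{GLF} extended them further, to a \emph{normal duoidal} base $(\V, \ast, J, \circ, I)$, and so captured the tensor product of algebraic theories and the Boardman--Vogt tensor product of operads. In this generality the tensor product $\A \odot \B$ is known only by its universal property. The main theorem of their general theory~\cite[Proposition~18]{GLF} says that, if $\V$ is complete and $\ast$-biclosed and these tensor products exist, then they make $\VCat$ into a biclosed monoidal $2$-category, which is symmetric if $\V$ is $\ast$-braided. This is Theorem~\ref{thm:main} below.

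The original proof first builds another symmetric monoidal closed structure, the ``funny'' tensor product $\fun$, which classifies maps of two variables with no commutation condition. It then constructs functor $\V$-categories, using profunctors, left and right ends, and a large diagram of linear distributivities. Finally, it shows by means of functors of three variables that the constraints of $\fun$ descend to $\odot$. Gambino, Garner and Vasilakopoulou~\cite{GGV} have since treated commuting tensor products of monads in double categories, which cover further examples. Their argument also has two stages: they show that a multicategory of non-commuting multimorphisms is closed and representable, and then do the same for the commuting ones.

Our proof has one stage, and follows the case of ordinary categories. We write the commutation condition as the equality of two composites for an associative composition law, so that pasting takes one line (Lemma~\ref{lem:paste}). This yields the functor $\V$-categories (Proposition~\ref{prop:hom}). Currying then produces a $\V$-functor which acts by
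\[
(a \odot b) \odot c \;\longmapsto\; a \odot (b \odot c)
\]
whenever at most one of $a$, $b$ and $c$ is an arrow. Formulae of this kind determine $\V$-functors (Lemma~\ref{lem:terms}), and so invertibility, $2$-naturality and all the coherence axioms can be checked as though we were dealing with sets. No colimits are needed, and nor is the associativity of $\ast$.

The ingredients have precedents. Generalised arrows go back to Wood~\cite{Wood}. The associative composition law is due to Lucyshyn-Wright~\cite[Example~5.9 and \S13]{LW}, who obtains it by change of base along $\ast$, and recovers the bifunctors and functor categories of~\cite{GLF} from a general theory of bigraded categories. Our Section~\ref{sec:squares} is an elementary version of the part of that theory which we need; the product studied in~\cite{LW} is a bigraded category, and is not the tensor product considered here. Our hom-objects are the equalizers of~\cite{GLF}. From the same source, which refers in turn to~\cite{Man}, we take the idea of getting associativity from closedness by testing commutation after evaluation. Checking coherence on generators is a familiar device, used for commuting tensor products in~\cite{Jan}. What we add is that these steps alone prove the whole theorem, including its two-dimensional part.

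We do not revisit the examples of~\cite{GLF}, and make no claim about the more general results of~\cite{GGV}. Section~\ref{sec:background} recalls the definitions, Section~\ref{sec:squares} treats commuting squares, and Section~\ref{sec:tensor} proves the theorem. For completeness, we finish with the sufficient condition given in~\cite{GLF} for the tensor products to exist.

\section{Background on duoidal categories and bifunctors}
\label{sec:background}

\subsection{Normal duoidal categories}
We begin with the base of enrichment, which is always locally small. Further details may be found in~\cite[Chapter~6]{AM} and~\cite[\S2]{GLF}.

\begin{Defn}
A \emph{duoidal category} is a category $\V$ with monoidal structures $(\circ, I)$ and $(\ast, J)$, for which the functors $\ast \colon \V \times \V \to \V$ and $J \colon \cat 1 \to \V$ and the constraints of $\ast$ are opmonoidal with respect to $\circ$. It is called:
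\begin{enumerate}[(i)]
\item \emph{normal} if the unit comparisons $J \to I$ and $I \ast I \to I$ are invertible;
\item \emph{$\ast$-biclosed} if each $(\thg) \ast X$ and each $X \ast (\thg)$ has a right adjoint, denoted by $[X,\thg]_\ell$ and $[X,\thg]_r$ respectively;
\item \emph{$\ast$-braided} if $\ast$ is equipped with an opmonoidal braiding $\beta$.
\end{enumerate}
\end{Defn}

From now on $\V$ is normal duoidal. We denote composition in $\V$ by juxtaposition, suppress the constraints of $\circ$, and identify $J$ with $I$ along the unit comparison. The binary comparison of $\ast$ and its unit constraints are then natural maps
\begin{gather*}
\xi_{X,Y,Z,W} \colon (X \circ Y) \ast (Z \circ W) \to (X \ast Z) \circ (Y \ast W),\\
\lambda_X \colon I \ast X \xrightarrow{\ \cong\ } X, \qquad \rho_X \colon X \ast I \xrightarrow{\ \cong\ } X,
\end{gather*}
which satisfy
\begin{gather}
(\xi \circ 1)\,\xi = (1 \circ \xi)\,\xi, \label{eq:assoc}\\
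(\rho \circ \rho)\,\xi_{X,Y,I,I} = \rho_{X \circ Y}, \qquad
(\lambda \circ \lambda)\,\xi_{I,I,X,Y} = \lambda_{X \circ Y}, \qquad
\lambda_I = \rho_I. \label{eq:unit}
\end{gather}
Here~\eqref{eq:assoc} is the associativity axiom for the opmonoidal functor $\ast$. The first two equations of~\eqref{eq:unit} are the opmonoidality of $\rho$ and $\lambda$, since under our identification the counit law forces $J \to J \circ J$ to be the inverse unit constraint of $\circ$. The third holds in every monoidal category. If $\V$ is $\ast$-braided, we also have
\begin{equation}\label{eq:braid}
\xi\beta = (\beta \circ \beta)\,\xi, \qquad \rho\beta = \lambda, \qquad \lambda\beta = \rho,
\end{equation}
the first by opmonoidality, and the others because they hold for any braiding~\cite[Proposition~2.1]{JS}.

\subsection{Bifunctors}
By a \emph{$\V$-category} we mean a category enriched in $(\V, \circ, I)$, with composition $m \colon \C(y,z) \circ \C(x,y) \to \C(x,z)$. The small and the large $\V$-categories form $2$-categories $\VCat$ and $\VCAT$~\cite[\S1.2]{Kel}. The unit $\V$-category $\I$ has one object $\star$ and hom-object $I$. The commutation condition of~\cite{GLF} is stated using the maps
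\[
\sigma = (\rho \circ \lambda)\,\xi_{X,I,I,Y} \colon X \ast Y \to X \circ Y, \qquad
\tau = (\lambda \circ \rho)\,\xi_{I,X,Y,I} \colon X \ast Y \to Y \circ X.
\]

\begin{Defn}\label{def:bifunctor}
A \emph{sesquifunctor} $T \colon \A, \B \to \C$ consists of $\V$-functors $T(a,\thg) \colon \B \to \C$ and $T(\thg,b) \colon \A \to \C$, for $a \in \A$ and $b \in \B$, which assign a common value $T(a,b)$ to each pair of objects. It is a \emph{bifunctor} if
\begin{equation}\label{eq:hexagon}
m\,\bigl(T(\thg,b')_{aa'} \circ T(a,\thg)_{bb'}\bigr)\,\sigma = m\,\bigl(T(a',\thg)_{bb'} \circ T(\thg,b)_{aa'}\bigr)\,\tau
\end{equation}
as maps $\A(a,a') \ast \B(b,b') \to \C(T(a,b),T(a',b'))$, for all $a,a',b,b'$. A \emph{sesquitransformation} $S \Rightarrow T$ is a family of maps $I \to \C(S(a,b),T(a,b))$ which is $\V$-natural in each variable separately. Bifunctors and sesquitransformations form a category $\BIFUN(\A,\B;\C)$.
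\end{Defn}

\begin{Defn}
A \emph{commuting tensor product} of small $\V$-categories $\A$ and $\B$ is a small $\V$-category $\A \odot \B$ with a bifunctor $\A, \B \to \A \odot \B$, composition with which is an isomorphism of categories $\VCAT(\A \odot \B, \C) \cong \BIFUN(\A,\B;\C)$ for each $\C$.
\end{Defn}

\section{Commuting squares}
\label{sec:squares}

In this section we give a meaning to the square~\eqref{eq:square} in a $\V$-category, and show that it behaves as it does in an ordinary one.

\subsection{Generalised arrows}
For $K \in \V$, a \emph{$K$-arrow} $f \colon x \to y$ of a $\V$-category $\C$ is a map $f \colon K \to \C(x,y)$. Its composite with a $K'$-arrow $f' \colon y \to z$ is the $(K' \circ K)$-arrow $f' \cdot f = m(f' \circ f)$. A $\V$-functor acts on such arrows by postcomposition, and preserves their composites.

Similarly, a \emph{$(K,L)$-arrow} $u \colon x \to y$ is a map $u \colon K \ast L \to \C(x,y)$, with $K$ and $L$ regarded as part of the data. Its composite with a $(K',L')$-arrow $u' \colon y \to z$ is the $(K' \circ K, L' \circ L)$-arrow
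\[
u' \bullet u = m\,(u' \circ u)\,\xi.
\]
The operation $\bullet$ is associative, since by naturality of $\xi$ the two bracketings of $u'' \bullet u' \bullet u$ are
\[
m(m \circ 1)(u'' \circ u' \circ u)(\xi \circ 1)\xi \quad\text{and}\quad m(1 \circ m)(u'' \circ u' \circ u)(1 \circ \xi)\xi,
\]
and these agree by~\eqref{eq:assoc}. Each $K$-arrow $f$ gives a $(K,I)$-arrow $f\rho$ and an $(I,K)$-arrow $f\lambda$. By~\eqref{eq:unit}, these coincide when $K = I$, and in general
\begin{equation}\label{eq:functorial}
(f' \cdot f)\rho = f'\rho \bullet f\rho, \qquad (f' \cdot f)\lambda = f'\lambda \bullet f\lambda.
\end{equation}

\begin{Defn}\label{def:square}
A \emph{square} $(f,h;g,k)$ in $\C$ consists of $K$-arrows $f, h$ and $L$-arrows $g, k$ as on the left below. It \emph{commutes} if the equation of $(K,L)$-arrows on the right holds:
\begin{equation}\label{eq:commutes}
\cd{
x \ar[r]^{f} \ar[d]_{g} & y \ar[d]^{k} \\
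z \ar[r]_{h} & w
}
\qquad\qquad
h\rho \bullet g\lambda = k\lambda \bullet f\rho.
\end{equation}
\end{Defn}

By the definitions of $\sigma$ and $\tau$, the two sides of this equation are $(h \cdot g)\sigma$ and $(k \cdot f)\tau$. Thus~\eqref{eq:hexagon} says exactly that~\eqref{eq:square} commutes when $f$ and $g$ are the identity maps of $\A(a,a')$ and $\B(b,b')$, regarded as generalised arrows.

\subsection{Pasting}
The next lemma is all that we need to know about commuting squares. A family of $\V$-functors with common domain is called \emph{jointly faithful} if its actions on each hom-object are jointly monic.

\begin{Lemma}\label{lem:paste}
Let $(f,h;g,k)$ be a square as in~\eqref{eq:commutes}.
\begin{enumerate}[(i)]
\item If it commutes and $(f',h';k,k')$ commutes, then so does $(f' \cdot f, h' \cdot h; g, k')$.
\item If $K = I$ or $L = I$, then it commutes just when $h \cdot g = k \cdot f$.
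\item Its commutativity is preserved on precomposing $f,h$ with a map $s \colon K' \to K$ and $g,k$ with a map $t \colon L' \to L$. It is also preserved by $\V$-functors, and reflected by jointly faithful families of them.
\item If $\V$ is $\ast$-braided, then it commutes just when its transpose $(g,k;f,h)$ does.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), we use~\eqref{eq:functorial} and the associativity of $\bullet$:
\[
(h' \cdot h)\rho \bullet g\lambda
= h'\rho \bullet h\rho \bullet g\lambda
= h'\rho \bullet k\lambda \bullet f\rho
= k'\lambda \bullet f'\rho \bullet f\rho
= k'\lambda \bullet (f' \cdot f)\rho.
\]
For (ii), if $K = I$ then $f\rho = f\lambda$ and $h\rho = h\lambda$. By~\eqref{eq:functorial}, the two sides of~\eqref{eq:commutes} are then $(h \cdot g)\lambda$ and $(k \cdot f)\lambda$, and $\lambda$ is invertible. If $L = I$, we argue in the same way with $\rho$.

For (iii), the first operation precomposes both sides of~\eqref{eq:commutes} with $s \ast t$, by naturality of $\xi$, $\lambda$ and $\rho$. Applying a $\V$-functor $H$ postcomposes both sides with $H_{xw}$.

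For (iv), we have $(u' \bullet u)\beta = u'\beta \bullet u\beta$ by~\eqref{eq:braid}. So precomposing~\eqref{eq:commutes} with the isomorphism $\beta$ turns it into $h\lambda \bullet g\rho = k\rho \bullet f\lambda$, which is the commutativity of the transpose.
\end{proof}

By (iii), a bifunctor $T \colon \A, \B \to \C$ makes~\eqref{eq:square} commute for \emph{all} generalised arrows $f$ and $g$, and bifunctors are closed under composition with $\V$-functors on either side. They may also be whiskered with $2$-cells. Indeed, given $\theta \colon F \Rightarrow F' \colon \A' \to \A$, the $I$-arrows $T(\theta_a,b)$ are $\V$-natural in $a$ because $T(\thg,b)$ is a $\V$-functor, and in $b$ by (ii). The same holds in the second variable, and by (ii) again the two whiskerings commute with each other. With all operations computed componentwise, $\BIFUN(\thg,\thg;\thg)$ is thus a $2$-functor.

We shall also use a duality. Reversing the arguments of $\ast$ gives another normal duoidal category, with the same $\V$-categories. It interchanges $\lambda$ with $\rho$ and the left hom with the right, and so transposes commuting squares and swaps the variables of bifunctors.

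\section{The commuting tensor product}
\label{sec:tensor}

\subsection{Functor $\V$-categories}
With pasting available, functor categories can be built just as they are over $\cat{Set}$. This gives~\cite[Proposition~17]{GLF}, in the following form.

\begin{Prop}\label{prop:hom}
Let $\V$ be complete and $\ast$-biclosed, and let $\B$ and $\C$ be $\V$-categories with $\B$ small. The $\V$-functors $\B \to \C$ are the objects of a $\V$-category $[\B,\C]_\ell$, small if $\C$ is, which carries jointly faithful $\V$-functors $e_b \colon [\B,\C]_\ell \to \C$ with $e_b(F) = Fb$. The formulae
\begin{equation}\label{eq:curry}
T(a,\thg) = Pa, \qquad T(\thg,b) = e_b P
\end{equation}
give an isomorphism $P \mapsto T$ from $\VCAT(\A,[\B,\C]_\ell)$ to $\BIFUN(\A,\B;\C)$, which is $2$-natural in $\A$. Dually, there is a $\V$-category $[\B,\C]_r$ representing $\BIFUN(\B,\thg;\C)$.
\end{Prop}

\begin{proof}
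Given $F, G \colon \B \to \C$, call a family of $K$-arrows $p_b \colon Fb \to Gb$ \emph{natural} if every square $(p_b,p_{b'};F_{bb'},G_{bb'})$ commutes. Consider the family of projections $\pi_b$ out of $\Pi = \prod_b \C(Fb,Gb)$. For each $b$ and $b'$, the two sides of~\eqref{eq:commutes} for this family transpose to a pair
\[
\Pi \rightrightarrows [\B(b,b'), \C(Fb,Gb')]_\ell.
\]
Let $[\B,\C]_\ell(F,G)$ be the joint equalizer of these pairs, and let $e_b$ be the restriction of $\pi_b$ to it. Precomposing the $\pi_b$ with $s \colon K \to \Pi$ precomposes both sides of~\eqref{eq:commutes} with $s \ast 1$, and so the family $(\pi_b s)$ is natural just when $s$ factors through the equalizer. Thus the $e_b$ are jointly monic, and composition with them identifies maps $K \to [\B,\C]_\ell(F,G)$ with natural families of $K$-arrows.

By Lemma~\ref{lem:paste}(ii), the natural families of $I$-arrows are the $\V$-natural transformations, and so include the identities. By Lemma~\ref{lem:paste}(i), the componentwise composite of two natural families is natural; we apply this to the universal families for $(F,G)$ and $(G,H)$. Hence $[\B,\C]_\ell$ has unique identity and composition maps preserved by every $e_b$. The $\V$-category axioms follow from those of $\C$ by joint monicity.

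To give $P \colon \A \to [\B,\C]_\ell$ on objects is to give $\V$-functors $T(a,\thg)$. To give it on $\A(a,a')$ is to give a family of $\A(a,a')$-arrows $T(\thg,b)_{aa'}$ which is natural in $b$, and this naturality is~\eqref{eq:hexagon}. By joint monicity, $P$ is $\V$-functorial just when each $e_b P = T(\thg,b)$ is. So~\eqref{eq:curry} is a bijection. Likewise, a family of $I$-arrows $Pa \to P'a$ is a family of $I$-arrows $T(a,b) \to T'(a,b)$ which is $\V$-natural in $b$, and the former is $\V$-natural in $a$ just when the latter is. Composition and whiskering are componentwise on both sides, so that we have an isomorphism of categories, $2$-natural in $\A$.
\end{proof}

\subsection{Elementary terms}
Suppose that all commuting tensor products of small $\V$-categories exist. We write the values of the universal bifunctor as $a \odot b$, $f \odot b$ and $a \odot g$, where $a, b$ are objects and $f, g$ are generalised arrows.

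More generally, let $\X$ be a bracketed tensor product of $\A_1, \dots, \A_n$. An \emph{elementary term} of $\X$ is the correspondingly bracketed product of entries $a_1, \dots, a_n$, where each $a_i$ is an object or a generalised arrow of $\A_i$, and at most one is an arrow. If a factor $\A_i$ is $\I$, we need only allow the entry $\star$. An elementary term is itself an object or a generalised arrow of $\X$, and so can be used as an entry in a further one.

\begin{Lemma}\label{lem:terms}
Every object of $\X$ is an elementary term. Two $\V$-functors out of $\X$ which agree on elementary terms are equal.
\end{Lemma}

\begin{proof}
We use induction on $n$. If $n = 1$, the first claim is trivial. For the second, a $\V$-functor is determined by its values on objects and on the generalised arrows $1 \colon \X(x,x') \to \X(x,x')$; if $\X = \I$, its value on $\star$ suffices.

Now let $\X = \Y \odot \Z$. The universal bifunctor factors as a bifunctor through the full sub-$\V$-category on the objects $y \odot z$. By universality the inclusion of this sub-$\V$-category has a section, and so every object of $\X$ is of the form $y \odot z$. The first claim follows by induction. Next, suppose that $P$ and $Q$ agree on the elementary terms of $\X$. Each object $z \in \Z$ is a bracketed product of objects, so $P(\thg \odot z)$ and $Q(\thg \odot z)$ agree on the elementary terms of $\Y$, and are equal by induction. Similarly $P(y \odot \thg) = Q(y \odot \thg)$ for each $y$, and so $P = Q$ by universality.
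\end{proof}

\subsection{The monoidal $2$-category $\VCat$}
We can now prove the theorem. A monoidal structure on a $2$-category is understood in the $\cat{Cat}$-enriched sense: the tensor is a $2$-functor, the constraints are $2$-natural isomorphisms, and the axioms hold strictly.

\begin{Thm}\label{thm:main}
Let $\V$ be a complete, $\ast$-biclosed normal duoidal category, and suppose that any two small $\V$-categories have a commuting tensor product. Then $(\VCat, \odot, \I)$ is a biclosed monoidal $2$-category, with internal homs $[\B,\C]_\ell$ and $[\B,\C]_r$. If $\V$ is $\ast$-braided, then it is symmetric.
\end{Thm}

\begin{proof}
All formulae below are asserted for all elementary terms. Since $\BIFUN$ is a $2$-functor, its representing objects form a $2$-functor $\odot$. This satisfies $(F \odot G)(a \odot b) = Fa \odot Gb$, while $\theta \odot G$ and $F \odot \varphi$ have components $\theta_a \odot Gb$ and $Fa \odot \varphi_b$ at $a \odot b$. By Proposition~\ref{prop:hom}, the $2$-functors $(\thg) \odot \B$ and $\B \odot (\thg)$ have right $2$-adjoints $[\B,\thg]_\ell$ and $[\B,\thg]_r$.

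For associativity, put $\D = \A \odot (\B \odot \C)$. If any one letter of $a \odot (b \odot c)$ is fixed, we get a bifunctor in the other two, this being a universal bifunctor composed with a $\V$-functor. Fixing $a$ and fixing $b$ give, by~\eqref{eq:curry}, $\V$-functors
\[
S(a,\thg) \colon \B \to [\C,\D]_\ell \qquad\text{and}\qquad S(\thg,b) \colon \A \to [\C,\D]_\ell
\]
with common value $S(a,b) = a \odot (b \odot \thg)$. They form a sesquifunctor $S$, and $e_c S$ is the bifunctor obtained by fixing $c$. As the $e_c$ are jointly faithful, $S$ is a bifunctor by Lemma~\ref{lem:paste}(iii). It therefore induces $\bar S \colon \A \odot \B \to [\C,\D]_\ell$, and hence $\alpha \colon (\A \odot \B) \odot \C \to \D$ with $\alpha(x \odot \thg) = \bar S x$ and $\alpha(\thg \odot c) = e_c \bar S$. These two equations say that
\begin{equation}\label{eq:alpha}
\alpha\bigl((a \odot b) \odot c\bigr) = a \odot (b \odot c),
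\end{equation}
the first when $c$ is the arrow, and the second when $a$ or $b$ is. The dual construction gives a $\V$-functor sending $a \odot (b \odot c)$ to $(a \odot b) \odot c$, which is inverse to $\alpha$ by Lemma~\ref{lem:terms}.

For the units, there is a unique sesquifunctor $T \colon \I, \A \to \A$ with $T(\star,\thg) = 1_\A$, and it is a bifunctor by Lemma~\ref{lem:paste}(ii). It induces $\mathsf l \colon \I \odot \A \to \A$ with $\mathsf l(\star \odot a) = a$, which has inverse $\star \odot (\thg)$ by Lemma~\ref{lem:terms}. Dually, we have an isomorphism $\mathsf r$ with $\mathsf r(a \odot \star) = a$. If $\V$ is $\ast$-braided, then $(a,b) \mapsto b \odot a$ is a bifunctor by Lemma~\ref{lem:paste}(iv). It induces $\mathsf s \colon \A \odot \B \to \B \odot \A$ with $\mathsf s(a \odot b) = b \odot a$, and $\mathsf s \mathsf s = 1$ by Lemma~\ref{lem:terms}.

Everything else follows from these formulae and Lemma~\ref{lem:terms}. Both sides of the naturality square for $\alpha$ at $(F,G,H)$ send $(a \odot b) \odot c$ to $Fa \odot (Gb \odot Hc)$. For $2$-naturality it suffices to treat one variable at a time. Given $\theta \colon F \Rightarrow F'$, both of the $2$-cells to be compared have component $\theta_a \odot (Gb \odot Hc)$ at the object $(a \odot b) \odot c$, by~\eqref{eq:alpha}, and every object is of this form. The other two variables, and the constraints $\mathsf l$, $\mathsf r$ and $\mathsf s$, are treated identically. Finally, the two sides of the pentagon axiom, of the triangle axiom, and of the hexagon axiom in the $\ast$-braided case, agree because both act respectively by
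\begin{align*}
((a \odot b) \odot c) \odot d &\longmapsto a \odot (b \odot (c \odot d)),\\
(a \odot \star) \odot b &\longmapsto a \odot b,\\
(a \odot b) \odot c &\longmapsto b \odot (c \odot a). \qedhere
\end{align*}
\end{proof}

\begin{Rk}
Of the duoidal axioms we have used only~\eqref{eq:assoc} and~\eqref{eq:unit}, together with~\eqref{eq:braid} for the symmetry. In particular, the associativity of $\odot$ does not depend on that of $\ast$.
\end{Rk}

\begin{Rk}
Avoiding $\fun$ also removes two complications of the original argument. First, $\fun$ is constructed in~\cite[Proposition~8]{GLF} from colimits in $\VCat$, which the theorem does not assume. Second, $2$-naturality cannot simply be inherited from $\fun$, since $\fun$ does not act on $2$-cells. For example, take $\V = \cat{Set}$ and let $\cat 2$ be the arrow category. There is a natural transformation $0 \Rightarrow 1 \colon \cat 1 \to \cat 2$, but none between the induced functors $\cat 1 \fun \cat 2 \to \cat 2 \fun \cat 2$, because $\cat 2 \fun \cat 2$ is the free non-commuting square.
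\end{Rk}

\subsection{Existence}
The existence hypothesis of Theorem~\ref{thm:main} is verified in examples by~\cite[Proposition~12]{GLF}. Its proof is a presentation by generators and relations, which we recall with no essential change. A \emph{$\V$-graph} is a set of objects together with an object of $\V$ for each ordered pair of them. \emph{Free $\V$-categories exist} if the forgetful functor from small $\V$-categories to small $\V$-graphs has a left adjoint.

\begin{Prop}
Let $\V$ be normal duoidal. If free $\V$-categories exist, and the $2$-category $\VCat$ has conical colimits which are also colimits in $\VCAT$, then any small $\A$ and $\B$ have a commuting tensor product.
\end{Prop}

\begin{proof}
Glue together a copy of $\A$ for each $b \in \B$ and a copy of $\B$ for each $a \in \A$, along a copy of $\I$ for each pair $(a,b)$. The colimit $\Y$ carries a sesquifunctor $S \colon \A, \B \to \Y$, by which $\V$-functors and $\V$-natural transformations out of $\Y$ correspond to sesquifunctors and sesquitransformations out of $\A, \B$.

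Let $\E$ be free on the $\V$-graph with objects $(a,b)$ and homs $\A(a,a') \ast \B(b,b')$. The two sides of~\eqref{eq:hexagon} for $S$ induce $H_1, H_2 \colon \E \to \Y$, and we let $\A \odot \B$ be their coequalizer. Any $R \colon \Y \to \C$ lands in a small full sub-$\V$-category, and so, by freeness, $RH_1 = RH_2$ just when $RS$ is a bifunctor. This gives the universal property for $1$-cells. The section argument of Lemma~\ref{lem:terms} shows that every object of $\E$ comes from the generating graph, so that $H_1$ and $H_2$ agree on objects. Hence any $2$-cell between two such $R$ has the same restriction along $H_1$ and $H_2$, and descends uniquely to the coequalizer.
\end{proof}

\end{document}
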